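\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Probability that $n$ points are in convex position in a high-dimensional convex body:\\ Asymptotic results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Let $\PP_K(n)$ be the probability that $n$ independent uniform points of a convex body $K\subset\RR^d$ are in convex position. We bound $\log\PP_K(n)$ on both sides, with absolute constants, by a variational problem over the convex subsets of $K$. When $n$ is exponential in $d$, this determines it up to a polynomial factor, for every $K$. We deduce a reverse inequality of Blaschke type, whose constant is optimal and approached by simplices under the strong slicing conjecture. We also show that $\PP_K(n)^{1/n}$ stays close to $1$ until $n\approx d^{d/4}$ in every body, and that the exponent $1/4$ is optimal. Finally, we construct bodies in which the proportion of vertices, or equivalently the expected volume of the convex hull, has no sharp threshold.

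\paragraph{Mathematics Subject Classification (2020):} Primary 52A22; 60D05; Secondary 52A23.
\paragraph{Keywords:} Sylvester's problem, random polytopes, floating bodies, isotropic constant, thresholds.

\section{Introduction}

Let $K\subset\RR^d$, $d\ge2$, be a convex body of volume $|K|=1$, and let $z_1,\dots,z_n$ be independent and uniform in $K$. We write $\PP_K(n)$ for the probability that every $z_i$ is a vertex of their convex hull. For a convex body $L$ and $\delta>0$, the \emph{depth} of a point and the \emph{floating body} are
\[
q_L(x)=\inf\{|L\cap H| : H\ni x \text{ a closed half-space}\},\qquad L_\delta=\{x: q_L(x)\ge\delta\}.
\]
The central quantity of this paper is
\[
\Phi_K(\delta)=\inf\big\{|K\setminus L|+|L_\delta| \;:\; L\subset K\text{ a convex body}\big\}.
\]
It is nonincreasing in $\delta$, and $\Phi_K(\delta)\le|K_\delta|$. Our first result states that it governs $\PP_K(n)$.

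\begin{Theorem}\label{thm:main}
For all $d\ge2$, all $n\ge d+1$ and every $K$,
\begin{equation}\label{eq:main}
\Big(1-4\,\Phi_K\Big(\frac d{20n}\Big)\Big)_+^{\,n}\le\PP_K(n)\le(1+2n^{-d})\exp\Big(-\frac n4\,\Phi_K\Big(\frac{4d\log n}n\Big)\Big).
\end{equation}
Moreover, for each $a>0$ there are $C$ and $d_0$ such that, for $d\ge d_0$, $n\ge e^{ad}$ and every $K$,
\begin{equation}\label{eq:poly}
(\log n)^{-C}\le\frac{-\log\PP_K(n)}{n\,\Phi_K(d/n)}\le(\log n)^{C}.
\end{equation}
\end{Theorem}

In the plane, B\'ar\'any \cite{B99} expressed $\lim n^2\PP_K(n)^{1/n}$ through the largest affine perimeter of a convex subset of $K$, and Morin \cite{M1,M2} sharpened this to an equivalent of $\PP_K(n)$ for polygons. Theorem~\ref{thm:main} is a counterpart of B\'ar\'any's variational formula. Indeed, $1-\Phi_K(\delta)$ is the supremum of $|L\setminus L_\delta|$, and for fixed $L$ and small $\delta$ this volume is governed by the affine surface area of $L$ \cite{ScW}. In a fixed dimension, $\PP_K(n)^{1/n}$ has order $n^{-2/(d-1)}$ \cite{B01}, with constants depending on $d$.

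Much less is known when $d$ grows with $n$. B\'ar\'any and F\"uredi \cite{BF} proved that convex position in the ball is lost near $n=2^{d/2}$; see \cite{AS} for Gaussian points. Work on other bodies has concentrated on the expected volume $V_K(n)$ of the convex hull: for the cube \cite{DFM}, for the simplex \cite{FPT}, and for general bodies \cite{CTV,BGP}.

\paragraph{Extremal bodies.}
The higher-dimensional form of Sylvester's question, recalled in \cite{M1} for $n=d+2$, asks whether convex position is least likely in the simplex $\triangle$ and most likely in the ball $B$. Our answer at the exponential scale involves the constants
\[
\cL=\sup_\nu\; e^{-h(\nu)/d}(\det\Cov\nu)^{1/2d},\qquad A=2\pi e\,\cL^2 .
\]
Here $h$ is the differential entropy, and $\nu$ ranges over all probability measures with density proportional to $e^{\theta\cdot y}$ on a convex body, in all dimensions $d$. Klartag and Lehec \cite{KL1} proved that isotropic constants of log-concave measures are bounded, so $\cL<\infty$. Simplices give $\cL\ge1/e$.

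The \emph{strong slicing conjecture} states that simplices maximize the isotropic constant in each dimension. It implies $\cL=1/e$, that is, $A=2\pi/e$ (Appendix~\ref{app:L}). It is now quoted as a theorem, for instance in \cite{Z}. We have not checked its proof, so we keep $A$ in our statements, which are unconditional. Put
\[
\beta_d(n)=(n^{2/d}-1)^{d/2}.
\]

\begin{Theorem}\label{thm:comp}
\begin{enumerate}
\item[(i)] For $d\ge8$, $n\ge d+1$ and every $K$, we have $1-\PP_K(n)\le2A^{d/2}\beta_d(n)$.
\item[(ii)] For each $a>0$ there are $C$ and $d_0$ such that, for $d\ge d_0$, $n\ge e^{ad}$ and every $K$,
\[
(\log n)^{-C}\beta_d(n)\le-\log\PP_K(n)\le(\log n)^{C}A^{d/2}\beta_d(n).
\]
For $K=B$, the upper bound holds with $1$ in place of $A$.
\item[(iii)] For each $A'<2\pi/e$ there is $t>0$ such that $-\log\PP_\triangle(n)\ge A'^{\,d/2}\beta_d(n)$ for $n=\lceil e^{td}\rceil$ and all large $d$.
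\end{enumerate}
\end{Theorem}

Thus, if $A=2\pi/e$, the ratio $\log\PP_K(n)/\log\PP_B(n)$ lies between $1$ and $(2\pi/e)^{d/2}$ up to powers of $\log n$, and neither bound can be improved exponentially.

\paragraph{Two transitions.}
Convex position first becomes unlikely. Only much later does it acquire a cost proportional to $n$.

\begin{Theorem}\label{thm:trans}
\begin{enumerate}
\item[(i)] As $d\to\infty$, uniformly in $K$, we have $\PP_K(\lceil\alpha^d\rceil)\to1$ if $1<\alpha<\sqrt{1+1/A}$, and $\PP_K(\lceil\alpha^d\rceil)\to0$ if $\alpha>\sqrt2$. Moreover, $\PP_\triangle(\lceil1.23^d\rceil)\to0$.
\item[(ii)] There are absolute constants $C,c>0$ such that
\[
\PP_K(n)^{1/n}\ge1-C\,n^{4/d}/d\qquad\text{for all } d,\ n \text{ and } K.
\]
For the cube, $\PP_K(n)^{1/n}\le1-c$ when $d$ is large and $n\ge(Cd)^{d/4}$.
\end{enumerate}
\end{Theorem}

For $A=2\pi/e$, we have $\sqrt{1+1/A}=1.1969\ldots$, which is within $3\%$ of the value for the simplex. We do not prove that the simplex has exactly the smallest threshold, nor the inequality $\PP_\triangle(n)\le\PP_K(n)$ itself.

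\paragraph{The proportion of vertices.}
By Efron's identity \cite{E}, the expected proportion of vertices among $n$ points is $1-V_K(n-1)$. In the examples of \cite{DFM,FPT}, $V_K(n)$ passes from $0$ to $1$ while $\log n$ changes by a factor $1+o(1)$. Brazitikos, Giannopoulos and Pafis \cite{BGP} asked whether there is such a sharp threshold for every log-concave measure. The answer is negative, even for convex bodies.

\begin{Theorem}\label{thm:nosharp}
For even $d$ there are convex bodies $K^{(d)}\subset\RR^d$ of volume $1$, symmetric in every coordinate hyperplane, such that for each $b\ge4$ and all large $d$,
\[
\frac16\le V_{K^{(d)}}\big(\lceil e^{bd}\rceil\big)\le1-\frac{e^{-4b}}{20}.
\]
\end{Theorem}

\paragraph{Contents of the paper.}
Section~\ref{sec:geo} compares random polytopes with floating bodies, uniformly in the dimension. Theorems~\ref{thm:main}, \ref{thm:comp}, \ref{thm:trans} and~\ref{thm:nosharp} are proved in Sections~\ref{sec:var}, \ref{sec:comp}, \ref{sec:trans} and~\ref{sec:nosharp} respectively. Appendix~\ref{app:ex} contains the computations for the ball and the simplex, and Appendix~\ref{app:L} concerns the value of $\cL$.

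\section{Geometry of floating bodies}\label{sec:geo}

\paragraph{Notation.}
The bodies $K$, $B$ and $\triangle$ have volume $1$, while $L$ may have any volume. We write $V_L(N)$ for the expected volume of the convex hull of $N$ uniform points of $L$. We use Gr\"unbaum's inequality: a closed half-space containing the barycentre of a log-concave probability measure has measure at least $1/e$.

\begin{Lemma}\label{lem:doub}
If $0<\delta'\le\delta<|L|/e$, then
$|L_{\delta'}|\le(\delta/\delta')^{\,d/(\log(|L|/\delta)-1)}\,|L_\delta|$.
\end{Lemma}

\begin{proof}
Place the centroid of $L$ at $0$, so that $q_L(0)\ge|L|/e$. By Pr\'ekopa's theorem, $q_L$ is an infimum of log-concave functions, so it is log-concave. Hence $L_{\delta'}\subset\lambda L_\delta$, where
\[
\lambda=1+\frac{\log(\delta/\delta')}{\log(|L|/\delta)-1}.
\]
Now use $\lambda^d\le e^{d(\lambda-1)}$.
\end{proof}

\paragraph{An exact formula for the expected volume.}
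Let $u\in S^{d-1}$ and $0<\tau<1$. Define $s_\tau(u)$ by requiring the cap $K\cap\{u\cdot x\ge s_\tau(u)\}$ to have volume $\tau$, and let $c_\tau(u)$ be the centroid of this cap. The function $h_\tau(u)=u\cdot c_\tau(u)$ is the maximum of $\tau^{-1}\int_E u\cdot x\,dx$ over sets $E\subset K$ of volume $\tau$. It is therefore the support function of a convex body $M_\tau\subset K$, the Ulam floating body \cite{HSW}.

We have $K_\tau=\bigcap_u\{u\cdot x\le s_\tau(u)\}$. Gr\"unbaum's inequality for the cap gives $s_\tau\le h_\tau\le s_{\tau/e}$. Hence
\begin{equation}\label{eq:incl}
K_\tau\subset M_\tau\subset K_{\tau/e}.
\end{equation}
The next identity combines two classical computations: Efron's summation over facets \cite{E}, and Dupin's formula for the curvature of the surface of centroids.

\begin{Proposition}\label{prop:id}
Let $N\ge d+1$, and let $T$ have law $\mathrm{Beta}(d+1,N-d)$. Then $V_K(N)=\EE|M_T|$.
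\end{Proposition}

\begin{proof}
Let $\sigma=\sigma_\tau(u)$ be the $(d-1)$-volume of the section $K\cap\{u\cdot x=s_\tau(u)\}$. Let $\Gamma$ be the covariance of a uniform point of this section, viewed as an operator on $u^\perp$. The hyperplane meets the interior of $K$, so $\sigma$ and $\Gamma$ are continuous and $c_\tau(u)$ is $C^1$.

Move $u$ in a direction $w\perp u$, keeping $\tau$ fixed. The base of the cap moves outwards with speed $w\cdot(x-g)$, where $g$ is the centroid of the section. So $c_\tau$ has derivative $(\sigma/\tau)\Gamma w$, and the curvature function of $M_\tau$ is
\[
f_\tau=(\sigma/\tau)^{d-1}\det\Gamma .
\]
We also have $\partial_\tau(\tau h_\tau)=s_\tau$. The standard formulas $d\,|M_\tau|=\int h_\tau f_\tau$ and $\partial_\tau|M_\tau|=\int(\partial_\tau h_\tau)f_\tau$ give
\begin{equation}\label{eq:sf}
\tau^{d-1}\int_{S^{d-1}}s_\tau f_\tau\,du=\partial_\tau\big(\tau^d|M_\tau|\big).
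\end{equation}

The volume of a polytope is the sum, over its facets, of $s\Delta/d$. Here $\Delta$ is the $(d-1)$-volume of the facet and $s$ is its signed distance from $0$. Given $d$ points on the boundary hyperplane of a cap of volume $\tau$, they span a facet with this cap outside with probability $(1-\tau)^{N-d}$.

Apply the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW}, whose Jacobian is $(d-1)!\,\Delta$. For $d$ uniform points of the section, $\EE\Delta^2=\frac d{(d-1)!}\det\Gamma$. Since $|d\tau|=\sigma\,|ds|$, we obtain
\[
V_K(N)=\binom Nd\int_0^1(1-\tau)^{N-d}\int_{S^{d-1}}s_\tau\,\sigma^{d-1}\det\Gamma\;du\,d\tau .
\]
Insert \eqref{eq:sf} and integrate by parts. The boundary terms vanish because $|M_\tau|\le1$. This leaves
\[
(N-d)\binom Nd\int_0^1\tau^d(1-\tau)^{N-d-1}|M_\tau|\,d\tau=\EE|M_T|.\qedhere
\]
\end{proof}

B\'ar\'any and Larman \cite{BL} compared the volume missed by a random polytope with $|K\setminus K_{1/N}|$. We need a comparison for the volume itself, which may be exponentially small.

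\begin{Corollary}\label{cor:vol}
For every convex body $L$ and every $N\ge d+1$,
\[
\tfrac12\,\big|L_{3d|L|/N}\big|\le V_L(N)\le2\,\big|L_{d|L|/(e^2N)}\big| .
\]
\end{Corollary}

\begin{proof}
By scaling, assume $|L|=1$. Markov's inequality gives $\PP(T\le3d/N)\ge1/2$, and \eqref{eq:incl} gives the lower bound.

Put $\tau_0=d/(eN)\le1/e$. Lemma~\ref{lem:doub} shows that $|L_{\tau/e}|\le\max(1,(\tau_0/\tau)^d)\,|L_{\tau_0/e}|$ for all $\tau$. Since $\EE T^{-d}=\binom Nd\le\tau_0^{-d}$, the upper bound follows from \eqref{eq:incl}.
\end{proof}

\begin{Lemma}\label{lem:Phi}
For every $K$ and every $\delta>0$,
\[
\Phi_K(\delta)\ge\min(\delta,|K_{2\delta}|)\qquad\text{and}\qquad\Phi_K(\delta)\ge\tfrac18|B_{90\delta}| .
\]
\end{Lemma}

\begin{proof}
If $|K\setminus L|\le\delta$, then $q_L\ge q_K-\delta$, so $L_\delta\supset K_{2\delta}$. This proves the first bound.

For the second, we may assume $|L|\ge1/2$ and $\delta\le1/90$. Take $N=\lfloor d/(15\delta)\rfloor$. Then $N\ge d+1$, $d|L|/(e^2N)\ge\delta$ and $3d/N\le90\delta$. Groemer's theorem \cite{G} states that $V_L(N)\ge|L|\,V_B(N)$. Applying Corollary~\ref{cor:vol} twice gives
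\[
2|L_\delta|\ge V_L(N)\ge\tfrac12V_B(N)\ge\tfrac14|B_{90\delta}|.\qedhere
\]
\end{proof}

\section{A variational formula for $\PP_K(n)$}\label{sec:var}

From now on, we write
\[
\delta_-=\frac d{20n},\qquad\delta_+=\frac{4d\log n}n .
\]

\subsection{The lower bound in \eqref{eq:main}}

Let $L\subset K$ satisfy $\kappa:=|K\setminus L|+|L_{\delta_-}|<1/4$. If there is no such $L$, there is nothing to prove.

Draw $2n$ uniform points in $L$, and let $W$ be the number of them that are not vertices of their hull. Then $\EE W=2n\,V_L(2n-1)/|L|$. A uniformly chosen subset of $n$ of these points consists of vertices with conditional probability
\[
\prod_{i=0}^{n-1}\Big(1-\frac W{2n-i}\Big)_+\ge\Big(1-\frac Wn\Big)_+^{\,n}.
\]
Such a subset is in convex position. Unconditionally, the chosen subset is a uniform sample of size $n$ in $L$. Jensen's inequality therefore gives
\[
\PP_K(n)\ge|L|^n\Big(1-\frac{\EE W}n\Big)_+^{\,n}=\big(|L|-2V_L(2n-1)\big)_+^{\,n}.
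\]
Since $|L|\ge3/4$, we have $d|L|/(2e^2n)\ge\delta_-$. By Corollary~\ref{cor:vol}, $V_L(2n-1)\le2|L_{\delta_-}|$. Thus $\PP_K(n)\ge(1-4\kappa)^n$, and we optimize over $L$.\qed

\subsection{The upper bound in \eqref{eq:main}}

We attach to each sample in convex position a body $L$ that is described by few of its points. This follows the idea of sample compression and of the container method.

Write $\delta=\delta_+$ and $\Phi=\Phi_K(\delta)$. Almost surely, the hull of the sample is a simplicial polytope. Start from $L=K$. As long as some facet has an outer half-space that meets $L$ in volume at least $\delta$, replace $L$ by its intersection with the inner half-space. The procedure stops after some number $k$ of steps. At that point:
\begin{itemize}
\item $|K\setminus L|\ge k\delta$, and in particular $kd\le d/\delta\le n/4$;
\item every $z_i$ lies in $L$, and every vertex of the hull has depth less than $\delta$ in $L$, since it lies on a facet.
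\end{itemize}
If the sample is in convex position, all its points therefore lie in $L\setminus L_\delta$.

Each step is described by $d$ indices and a choice of side. There are thus at most $\big(2\binom nd\big)^k\le n^{dk}$ descriptions of length $k$. Fix one, and condition on the points that it uses. This determines $L$, and we need only consider the case $|K\setminus L|\ge k\delta$. At least $3n/4$ points remain. They are independent, and each must avoid a set of volume
\[
|K\setminus L|+|L_\delta|\ge\max(k\delta,\Phi)\ge\tfrac23k\delta+\tfrac13\Phi .
\]
Summing over all descriptions, and using $n\delta=4d\log n$, we get
\[
\PP_K(n)\le\sum_{k\ge0}n^{dk}e^{-nk\delta/2-n\Phi/4}=e^{-n\Phi/4}\sum_{k\ge0}n^{-dk}\le(1+2n^{-d})\,e^{-n\Phi/4}.\qed
\]

\subsection{Proof of \eqref{eq:poly}}

Here $n\ge e^{ad}$, the dimension is large, and constants depend only on $a$. Note that $d\le a^{-1}\log n$.

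\paragraph{Step 1: the two levels are comparable.}
If $|L|\ge1/2$, then $\log(|L|/\delta_+)-1\ge ad/2$. Lemma~\ref{lem:doub} gives $|L_{\delta_-}|\le(80\log n)^{2/a}|L_{\delta_+}|$. If $|L|<1/2$, then $|K\setminus L|\ge\frac12\Phi_K(\delta_-)$. Together these yield
\begin{equation}\label{eq:levels}
\Phi_K(\delta_+)\le\Phi_K(d/n)\le\Phi_K(\delta_-)\le(\log n)^C\,\Phi_K(\delta_+).
\end{equation}

\paragraph{Step 2: the lower bound.}
Lemmas~\ref{lem:Phi} and~\ref{lem:ball} give
\begin{equation}\label{eq:Philow}
n\,\Phi_K(\delta_+)\ge(\log n)^{-C}\beta_d(n).
\end{equation}
As $\beta_d(n)\ge(e^{2a}-1)^{d/2}$, the right side is much larger than $n^{-d}$. Hence \eqref{eq:main} gives $-\log\PP_K(n)\ge\frac n8\Phi_K(\delta_+)$, and we apply \eqref{eq:levels}.

\paragraph{Step 3: the upper bound.}
If $\Phi_K(\delta_-)\le1/8$, then \eqref{eq:main} gives $-\log\PP_K(n)\le8n\Phi_K(\delta_-)$, and we apply \eqref{eq:levels}.

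Otherwise, by \eqref{eq:levels}, it suffices to prove $-\log\PP_K(n)\le n(\log n)^C$. By John's theorem, $K$ contains an ellipsoid of volume at least $d^{-d}$. Identify it with the unit ball, and put $\eta=1/(8n^2)$. The shell $1-\eta\le|x|\le1$ has relative volume at least $\eta$. For $x$ in the shell, the cap $\{y\cdot x\ge|x|^2\}$ has relative volume at most $(1-|x|^2)^{d/2}\le4\eta^2$.

For $n$ uniform points of the shell, the probability that some point lies in the cap of another is thus at most $4n^2\eta=1/2$. If this does not happen, the points are in convex position. So $\PP_K(n)\ge\frac12(d^{-d}\eta)^n$, which suffices.\qed

\section{A comparison with the ball}\label{sec:comp}

The ball satisfies $|B_\delta|\le(1-\delta^{2/d})^{d/2}$ (Lemma~\ref{lem:ball}). We prove that every body satisfies the same estimate up to the factor $A^{d/2}$.

\begin{Proposition}\label{prop:float}
For every $K$ and every $0<\delta<1$,
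\[
|K_\delta|\le\big(A\,(1-\delta^{2/d})\big)^{d/2}.
\]
\end{Proposition}

We use the reverse logarithmic Sobolev inequality of \cite{AKSW}, in the general form proved in \cite{CFG}. If $p=e^{-U}$ is a probability density with $U:\RR^d\to\RR\cup\{+\infty\}$ convex, then
\begin{equation}\label{eq:rls}
\int p\,\log\det\nabla^2U\le d\log(2\pi e)-2h(p).
\end{equation}
The link between isotropic constants and the Hessian of the Cram\'er transform, used below, goes back to Klartag; see \cite{K}.

\begin{proof}
Let $I$ be the Cram\'er transform of $K$:
\[
I(x)=\sup_\theta\Big(\theta\cdot x-\log\int_Ke^{\theta\cdot y}\,dy\Big)\ge0 .
\]
Chernoff's bound gives $q_K\le e^{-I}$. For $x$ in the interior of $K$, the supremum is attained at a unique $\theta$. The probability measure $\nu_x$ on $K$ with density proportional to $e^{\theta\cdot y}$ has barycentre $x$ and entropy $-I(x)$, and $\nabla^2I(x)=(\Cov\nu_x)^{-1}$. The definition of $\cL$ therefore reads
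\begin{equation}\label{eq:MA}
\log\det\nabla^2I\ge2I-2d\log\cL .
\end{equation}

For $s>0$, put $F(s)=\log\int_Ke^{-sI}\le0$ and $p=e^{-sI-F(s)}$. Then $\int pI=-F'(s)$ and $h(p)=F(s)-sF'(s)$. Combining \eqref{eq:rls} and \eqref{eq:MA} gives
\[
F(s)-(1+s)F'(s)\le\frac d2\log\frac As .
\]
The left side equals $-(1+s)^2\big(F(s)/(1+s)\big)'$. Divide by $(1+s)^2$ and integrate from $s$ to $\infty$. Since $F\le0$,
\[
\frac{F(s)}{1+s}\le\frac d2\int_s^\infty\frac{\log(A/r)}{(1+r)^2}\,dr=\frac d2\Big(\frac{\log(A/s)}{1+s}-\log\frac{1+s}s\Big).
\]
On $K_\delta$ we have $e^{-I}\ge\delta$, so $|K_\delta|\le\delta^{-s}e^{F(s)}$. Choose $s$ so that $s/(1+s)=\delta^{2/d}$. The bound becomes $(A/(1+s))^{d/2}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(i) We may assume $n\ge d+2$. Since $d\ge e^2$, a union bound, Corollary~\ref{cor:vol} and Proposition~\ref{prop:float} give
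\[
1-\PP_K(n)\le nV_K(n-1)\le2n|K_{1/n}|\le2A^{d/2}\beta_d(n).
\]

(ii) The lower bound follows from \eqref{eq:poly} and \eqref{eq:Philow}. For the upper bound, use \eqref{eq:poly} and $\Phi_K(d/n)\le|K_{1/n}|$. Then apply Proposition~\ref{prop:float}, or Lemma~\ref{lem:ball} if $K=B$.

(iii) By \eqref{eq:main} and Lemma~\ref{lem:Phi},
\begin{equation}\label{eq:simp}
-\log\PP_\triangle(n)\ge\frac n4\min\big(\delta_+,|\triangle_{2\delta_+}|\big)-2n^{-d}.
\end{equation}
Let $t(\theta)$ and $D(\theta)$ be as in Lemma~\ref{lem:simplex}. Take $\theta$ large, and then $t$ slightly larger than $t(\theta)$, so that
\[
D(\theta)>t\qquad\text{and}\qquad e^{-2D(\theta)}>A'(1-e^{-2t}).
\]
This is possible by the last assertion of that lemma. For $n=\lceil e^{td}\rceil$, the right side of \eqref{eq:simp} is at least $n\,e^{-(D(\theta)+o(1))d}$. Since $\beta_d(n)=n(1-e^{-2t})^{d/2}e^{o(d)}$, the claim follows.
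\end{proof}

\section{The two transitions}\label{sec:trans}

\subsection{Proof of Theorem~\ref{thm:trans}(i)}

For $n=\lceil\alpha^d\rceil$ we have $\beta_d(n)=(\alpha^2-1+o(1))^{d/2}$. The first two claims follow from parts (i) and (ii) of Theorem~\ref{thm:comp}.

For the simplex, take $\theta=8/5$ in Lemma~\ref{lem:simplex}. Then $t(\theta)=0.2044\ldots$ and $D(\theta)=0.1997\ldots$, and both are smaller than $\log1.23=0.2070\ldots$. So the right side of \eqref{eq:simp} tends to infinity for $n=\lceil1.23^d\rceil$.\qed

\subsection{Proof of Theorem~\ref{thm:trans}(ii)}

\paragraph{The universal bound.}
We choose for $L$ the intersection of $K$ with a ball, as was done for affine surface area in \cite{GHSW}. We may assume $n\ge d+1$. After a volume-preserving affine map, a uniform point $X$ of $K$ is centred with covariance $\ell^2\,\mathrm{Id}$, where $\ell\le\cL$. The thin-shell theorem of Klartag and Lehec \cite{KL2} states that $\EE(|X|/\ell-\sqrt d)^2\le C_0$ for an absolute constant $C_0$. Put
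\[
m=\frac{\sqrt d\;n^{-2/d}}{100A},\qquad L=K\cap\{|x|\le\ell(\sqrt d+m)\}.
\]
Suppose that $x\in L$ and $|x|\ge\ell(\sqrt d-m)$. Every $y\in L$ with $y\cdot x\ge|x|^2$ satisfies $|y-x|^2\le4\ell^2m\sqrt d$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, so
\[
q_L(x)\le\big(4Am/\sqrt d\,\big)^{d/2}=25^{-d/2}/n<\delta_- .
\]
Hence $\Phi_K(\delta_-)\le\PP\big(\big||X|/\ell-\sqrt d\big|>m\big)\le C_0/m^2$. We conclude by \eqref{eq:main}.

\paragraph{The cube.}
We work in $[-1,1]^d$ with normalized volume. The scale $d^{-1/4}$ below is the one that appears in Ball's bound on the Gaussian perimeter of convex sets \cite{Ball}. Let $X$ and $\xi$ be independent and uniform in the cube. Let $\sigma=c_0d^{-1/4}$, where $c_0\le1/4$ is a small absolute constant, and set
\[
Y_i=X_i+\sigma(1-X_i^2)\,\xi_i\in[-1,1].
\]

We first show that $Y$ is almost uniform. Let $x=x(\sigma,y)\in[-1,1]$ solve $x-\sigma(1-x^2)=y$. Then
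\[
g(\sigma,y):=\artanh x-\artanh y=\frac12\log\frac{1+\sigma(1+x)}{1-\sigma(1-x)}
\]
is smooth on $[-\frac14,\frac14]\times[-1,1]$, and $\partial_\sigma g(0,y)=1$. The density of $Y_i$ with respect to the uniform law is
\[
\frac{g(\sigma,y)-g(-\sigma,y)}{2\sigma}=1+O(\sigma^2).
\]
The $\chi^2$-divergence of $Y$ from the uniform law is therefore at most $(1+O(\sigma^4))^d-1$. For small $c_0$, the total variation distance is at most $0.01$.

Now let $L$ be a convex subset of the cube with $|L|\ge0.99$. Then $\PP(Y\notin L)\le0.02$. By Markov's inequality, $\PP(Y\notin L\mid X=x)\le1/4$ on a set of points $x$ of measure at least $0.92$.

Given $X=x$, the point $Y$ is uniform in a box centred at $x$, of volume $\sigma^d\prod(1-x_i^2)$. Any half-space containing $x$ contains at least half of this box. So on the set above,
\[
q_L(x)\ge\tfrac14\,\sigma^d\prod_i(1-x_i^2).
\]
Since $\EE\log(1-X_1^2)=2\log2-2>-1$, the law of large numbers gives $|L_\delta|\ge0.9$ for $\delta\le(\sigma/e)^d$ and large $d$. Thus $\Phi_K(\delta)\ge0.01$ for such $\delta$.

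Finally, $\delta_+\le(\sigma/e)^d$ when $n\ge(Cd)^{d/4}$, $C\ge(2e/c_0)^4$ and $d$ is large. The upper bound in \eqref{eq:main} completes the proof.\qed

\section{A body without a sharp threshold}\label{sec:nosharp}

The construction bends some facets of the cube very slightly. The curvature is then felt only by a fraction of the points that is bounded away from $0$ and $1$.

\begin{proof}[Proof of Theorem~\ref{thm:nosharp}]
Let $d=2k$ with $k\ge2$. Put $r(x)=1-|x|^2/k^2$ and
\[
K=\{(x,y)\in[-1,1]^k\times\RR^k:\ \|y\|_\infty\le r(x)\}.
\]
This set is convex because $r$ is concave. We measure volumes relative to $|K|\le4^k$; the body $K^{(d)}$ is the dilate of $K$ of volume $1$.

On $[-1,1]^k$ we have $1/4\le r^k\le1$. A uniform point of $K$ can be written $(X,r(X)U)$. Here $U$ is uniform in $[-1,1]^k$ and independent of $X$, and $X$ has density at most $4$ with respect to the uniform law. For fixed $s>0$,
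\begin{equation}\label{eq:exp}
\PP(\|U\|_\infty\le1-s/k)\longrightarrow e^{-s}.
\end{equation}
Let $n=\lceil e^{bd}\rceil$, and let $(x,y)=(x,r(x)u)$ be a point of $K$.

\paragraph{Shallow points.}
Suppose that $\|u\|_\infty>1-s/k$, where $s=e^{-4b}/10$. By symmetry we may assume $y_1>r(x)-s/k$. Consider the points $(x',y')\in K$ in the half-space
\[
y_1'-y_1\ge\nabla r(x)\cdot(x'-x).
\]
They satisfy $y_1'\le r(x')=r(x)+\nabla r(x)\cdot(x'-x)-|x'-x|^2/k^2$, and hence $|x'-x|^2\le ks$. Therefore
\[
q_K(x,y)\le4\cdot2^{-k}(2\pi es)^{k/2}\le4\,(5s)^{d/4}.
\]
Such a point lies in the hull of $n$ uniform points with probability at most $nq_K(x,y)\le8\cdot2^{-d/4}$. By \eqref{eq:exp}, $\limsup V_K(n)\le e^{-s}<1-s/2$. This is the upper bound.

\paragraph{Deep points.}
Suppose that $\|u\|_\infty\le1-1/k$. Consider the box defined by
\[
|x_i'-x_i|\le\tfrac1{12}(1-|x_i|),\qquad|y_i'-y_i|\le\tfrac14(1-|u_i|)\qquad(1\le i\le k).
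\]
On this box, $r(x')\ge r(x)-\frac1{6k}$. Since $r\ge1/2$, we also have $r(x)-|y_i'|\ge\frac14(1-|u_i|)\ge\frac1{4k}$. So the box lies in $K$. It is centred at $(x,y)$, and therefore
\[
q_K(x,y)\ge\tfrac12\,48^{-k}\prod_i(1-|x_i|)(1-|u_i|).
\]
By the law of large numbers, the product is at least $e^{-3k}$ with probability tending to $1$. Thus a proportion at least $1/e-o(1)$ of $K$ has depth at least $\frac12e^{-3.5d}$, which exceeds $3d/n$. Corollary~\ref{cor:vol} gives $\liminf V_K(n)\ge1/(2e)>1/6$.
\end{proof}

\appendix
\section{The ball and the simplex}\label{app:ex}

\begin{Lemma}\label{lem:ball}
For $0<\delta<1$, we have $|B_\delta|\le(1-\delta^{2/d})^{d/2}$. If $n\ge e^{ad}$ and $d\ge d_0(a)$, then
\[
n\,|B_{90\delta_+}|\ge d^{-C(a)}\beta_d(n).
\]
\end{Lemma}

\begin{proof}
Let $x$ be at relative distance $\rho$ from the centre. Its smallest cap lies in a ball of relative radius $\sqrt{1-\rho^2}$. It also contains a cone with that base radius and with height $1-\rho$. Hence
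\[
\frac{(1-\rho^2)^{(d+1)/2}}{4d}\le q_B(x)\le(1-\rho^2)^{d/2}.
\]
This gives the first claim, and also $|B_\delta|\ge\big(1-(4d\delta)^{2/(d+1)}\big)_+^{d/2}$.

Write $\log n=td$ with $t\ge a$, and take $\delta=90\delta_+$. Then $(4d\delta)^{2/(d+1)}=e^{-2t+\eta}$, where $0\le\eta\le C(t+\log d)/d\le t$. Consequently,
\[
\frac{1-e^{-2t+\eta}}{1-e^{-2t}}\ge1-\frac{\eta\,e^{-t}}{1-e^{-2a}}\ge1-C\,\frac{\log d}d .
\]
Raising this to the power $d/2$ proves the second claim.
\end{proof}

\begin{Lemma}\label{lem:simplex}
For $\theta>0$, let $\psi=\Gamma'/\Gamma$ be the digamma function and put
\[
t(\theta)=\log(1+\theta)-\psi(1+\theta),\qquad D(\theta)=(1+\theta)\log(1+\theta)-\log\Gamma(1+\theta)-\theta-\theta\,t(\theta).
\]
For fixed $t>t(\theta)$ and $\delta\le e^{-td}$, we have $|\triangle_\delta|\ge e^{-(D(\theta)+o(1))d}$ as $d\to\infty$. Moreover, as $\theta\to\infty$, we have $t(\theta)\to0$ and $e^{-2D(\theta)}/(2t(\theta))\to2\pi/e$.
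\end{Lemma}

\begin{proof}
Let $m=d+1$. Represent an interior point $x$ by its barycentric coordinates $y_1,\dots,y_m$, normalized so that $\sum y_i=m$. Let $E_1,\dots,E_m$ be independent standard exponential variables. A half-space whose boundary passes through $x$ has volume $\PP(\sum a_iE_i\ge0)$, for some $a$ with $\sum a_iy_i=0$. Rescaling each $E_i$ by $y_i$ shows that this volume equals
\[
\Big(\prod_iy_i\Big)\,\EE\Big[e^{\sum(1-y_i)E_i}\;\mathbf 1_{\sum a_iy_iE_i\ge0}\Big].
\]
The event has probability at least $1/e$, by Gr\"unbaum's inequality. The exponent has mean $0$ and variance $v=\sum(1-y_i)^2$, so it is at least $-2\sqrt v$ with probability at least $3/4$. Hence
\[
q_\triangle(x)\ge\tfrac1{10}\,e^{-2\sqrt v}\prod_iy_i .
\]

Now give $x$ the Dirichlet law with all parameters equal to $1+\theta$. By the law of large numbers, $v=O(d)$ and $\prod y_i=e^{-(t(\theta)+o(1))d}$ on a set of probability tending to $1$. This set lies in $\triangle_\delta$ for large $d$. On it, the Dirichlet density with respect to the uniform law is
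\[
\frac{\Gamma(m(1+\theta))}{\Gamma(m)\,\Gamma(1+\theta)^m\,m^{m\theta}}\prod_iy_i^\theta=e^{(D(\theta)+o(1))d}.
\]
This gives the volume bound. Finally, Stirling's formula yields $t(\theta)\sim1/(2\theta)$ and $D(\theta)=\frac12\log\frac{e\theta}{2\pi}+o(1)$.
\end{proof}

\section{The value of $\cL$}\label{app:L}

For a convex body $Q\subset\RR^m$, let $\Lambda(Q)=\det\Cov(Q)/|Q|^2$. The strong slicing conjecture states that
\[
\Lambda(Q)\le\Lambda(\triangle^m)=\frac{(m!)^2}{(m+1)^{m+1}(m+2)^m}\sim2\pi e^{-3}e^{-2m}.
\]
The value for the simplex already gives $\cL\ge1/e$. We check that the conjecture gives the reverse inequality; see \cite{FM} for such entropic reformulations.

Let $\nu$ have density proportional to $e^{\theta\cdot y}$ on a convex body $L\subset\RR^d$, and let $x$ be its barycentre. Put $\rho(y)=1+\theta\cdot(y-x)/m$. For $m$ large and $\triangle^m$ centred with volume $1$, the set
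\[
Q=\{(y,w):\ y\in L,\ w\in\rho(y)\triangle^m\}\subset\RR^{d+m}
\]
is a convex body. As $m\to\infty$, its volume tends to $\int_Le^{\theta\cdot(y-x)}dy=e^{h(\nu)}$, and its $y$-marginal tends to $\nu$.

The covariance of $Q$ is block diagonal. Its $w$-block is $\EE[\rho^2]\Cov(\triangle^m)$, and $\EE[\rho^2]=1+o(1/m)$. Therefore
\[
e^{-2h(\nu)}\det\Cov\nu=\lim_{m\to\infty}\frac{\Lambda(Q)}{\Lambda(\triangle^m)}\le\lim_{m\to\infty}\frac{\Lambda(\triangle^{d+m})}{\Lambda(\triangle^m)}=e^{-2d}.
\]

\end{document}
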